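\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\GF}{\Gamma_{F,\ell}}
\newcommand{\YF}{\overline{Y}_{F}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

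\begin{document}

\title{Degeneration of the corank spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Ma's corank spectral sequences, which compute the edge components of the mixed Hodge structures of a locally symmetric variety, always degenerate at $E^2$. The limit splits over the cusps, and each summand is built from the Siegel operators below the cusp and the cohomology of its linear group. As a consequence, every top weight Betti number is an alternating sum of Betti numbers of the linear groups.
\end{abstract}

\maketitle

\section{Introduction}

Consider a neat arithmetic quotient $X=\D/\G$ of a Hermitian symmetric domain of dimension $n$. We assume that the ambient algebraic group $\mathbb{G}$ is $\Q$-simple, of $\Q$-rank $r\geq 1$. The non-pure part of the mixed Hodge structure $(F^{\bullet},W_{\bullet})$ on $H^{\ast}(X)$ comes from the cusps. Ma \cite{Ma1} made this precise for the edge $F^nH^{\ast}(X)$. For each $0\leq p<n$ he constructed the \emph{corank spectral sequence}
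\begin{equation}\label{eqn: Ma}
E^{1}_{i,m-i}=\bigoplus_{F\in\cC(i)}H^{n(i)-m}(\GF,H^0(\Omega^p_{\YF})^{\ast})
\ \Rightarrow\ \Gr^W_{2n-p}F^nH^{2n-p-m}(X),
\end{equation}
where $1\leq i\leq r$ and the limit is as stated for $m\geq 2$. Here $\cC(i)$ is the set of cusps of corank $i$ modulo $\G$. The stabilizer $\G(F)$ of such a cusp acts, with kernel $\G(F)'$ and image $\GF$, on a homogeneous cone $C(F)$ of dimension $n(i)$. The variety $\YF$ is a smooth projective model of the Kuga variety $Y_F$ over $F$, and $\ast$ is the conjugate dual.

It is convenient to regard $\D$ itself as the cusp of corank $0$, with $C(\D)=\{0\}$ and $Y_{\D}=X$. This adds a column $i=0$ to \eqref{eqn: Ma} and makes the limit correct for all $m\geq 0$. We call the result the \emph{augmented} spectral sequence.

The degeneration results of \cite{Ma1} are those forced by the shape of the $E^1$ page. They allow differentials as long as the page is wide, and for $p=0$ the width is $r$. More is known in a few cases of level one with $p=0$. For $\mathcal{A}_g$, the inflation theorem of Brandt--Bruce--Chan--Melo--Moreland--Wolfe \cite{BBCMMW} gives degeneration at $E^2$ (see \cite{BCGP}). Assaf--Brandt--Bruce--Chan--Vlad \cite{ABBCV1} proved a Hermitian analogue over imaginary quadratic fields of class number one. With level structure, they computed the top weight cohomology of $\mathcal{A}_g$ near the middle degree \cite{ABBCV1}, and in all degrees when $g=2$ \cite{ABBCV2}.

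In this paper we show that the higher differentials vanish for every $X$ and every $p$, and we describe the limit. Two ingredients enter the description. Put $A_F=H^0(\Omega^p_{\YF})$, and write $F\succ Q$ if $Q$ is a cusp in the boundary of $F$. The Siegel operators $A_F\to A_Q$ define the \emph{Siegel complex}
\begin{equation}\label{eqn: Siegel intro}
A_F\to\Big(\prod_{F\succ F_1}A_{F_1}\Big)^{\G(F)'}\to
\Big(\prod_{F\succ F_1\succ F_2}A_{F_2}\Big)^{\G(F)'}\to\cdots
\end{equation}
of finite-dimensional $\GF$-modules. Let $K_F^b$ be its cohomology in degree $b$. Thus $K^0_F$ consists of the cusp forms, and $K^1_F$ is the obstruction to extending compatible boundary values.

Next, let $C(F)^{\ast}$ be the rational closure of $C(F)$. For a $\GF$-module $M$, let $\Hb^a(F,M)$ be the cohomology of the complex of equivariant maps $(C(F)^{\ast}-\{0\})^a\to M$. Its dual turns out to be an explicit subspace of $H^{\dim C(F)-a}(\GF,M^{\vee})$ for the modules we need (Proposition \ref{prop: Hbar}).

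\begin{theorem}\label{thm: main intro}
For every $0\leq p<n$, the corank spectral sequence \eqref{eqn: Ma} and its augmented version degenerate at $E^2$. In the augmented version,
\begin{equation*}
E^2_{i,m-i}\simeq\bigoplus_{j=0}^{i}\bigoplus_{F\in\cC(j)}\Hb^{m-i+j}(F,K_F^{i-j})^{\ast}.
\end{equation*}
Hence, for all $m\geq 0$,
\begin{equation*}
\Gr^W_{2n-p}F^nH^{2n-p-m}(X)\simeq
\bigoplus_{j=0}^{r}\bigoplus_{F\in\cC(j)}\bigoplus_{a+b=m}\Hb^{a}(F,K_F^{b})^{\ast}.
\end{equation*}
\end{theorem}

When $p=0$, only the last column of $E^2$ survives. The top weight cohomology therefore has a resolution by group cohomology.

\begin{corollary}[\S\ref{ssec: top}]\label{cor: top}
For every $k$ there is an exact sequence of rational cohomology groups
\begin{multline*}
0\to\Gr^W_{2n}H^{2n-k}(X)\to\bigoplus_{F\in\cC(r)}H^{n(r)-k}(\GF)
\to\bigoplus_{F\in\cC(r-1)}H^{n(r-1)-k+1}(\GF)\\
\to\cdots\to\bigoplus_{F\in\cC(1)}H^{n(1)-k+r-1}(\GF)\to H^{r-k}(\mathrm{pt})\to 0.
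\end{multline*}
In particular,
\begin{equation}\label{eqn: Betti}
\dim\Gr^W_{2n}H^{2n-k}(X)=\sum_{i=0}^{r}(-1)^{r-i}\sum_{F\in\cC(i)}\dim H^{n(i)-k+r-i}(\GF).
\end{equation}
\end{corollary}

The alternating sum of \eqref{eqn: Betti} over $k$ is the top weight Euler number identity of \cite[\S 5.3]{Ma1}.

Theorem \ref{thm: main intro} is sharp in two respects (\S\ref{ssec: sharp}). The differential $d^1$ is in general nonzero, and degeneration at $E^2$ can fail if the same filtration is applied to the other Hodge components. We do not evaluate the modules $K_F^b$ for $p>0$, which is a problem on holomorphic modular forms.

The proof uses very little about the Siegel operators. We replace the filtered complex behind \eqref{eqn: Ma} by a double complex with one piece for each cusp. The pieces are attached to each other by restriction to the boundary of $C(F)^{\ast}$. The main point is that this restriction is zero in cohomology, so that the pieces can be pulled apart. Here we borrow from inflation the idea of coning off a face with a complementary vector. For general $\G$ there is no equivariant choice of such a vector. The obstruction to reconciling the choices lies in the invariant cochains of a Tits building, and we remove it by an ergodic argument.

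In \S\ref{sec: cusps} we collect facts on cusps, and in \S\ref{sec: systems} we rewrite \eqref{eqn: Ma} without fans. Theorem \ref{thm: main intro} is proved in \S\ref{sec: main}. Consequences and an example follow in \S\ref{sec: complement} and \S\ref{sec: example}. The result on buildings is proved in Appendix \ref{sec: appendix}. We work throughout with cochains, so our spectral sequences $(E_s^{i,j},d_s)$ are conjugate dual to those above.

\section{Cusps and buildings}\label{sec: cusps}

\subsection{Stabilizers}

We follow the notation of \cite{AMRT} and \cite[\S 3]{Ma1}. For a cusp $F$, let $N(F)$ be its stabilizer, $W(F)$ the unipotent radical of $N(F)$, $U(F)$ the center of $W(F)$, and $V(F)=W(F)/U(F)$. Let $N(F)'$ be the kernel of the action of $N(F)$ on $U(F)$. We view all these as algebraic groups over $\Q$. Then $\G(F)'=\G\cap N(F)'$, and $\GF$ is an arithmetic subgroup of the reductive group $N(F)/N(F)'$. It acts freely on the open cone $C(F)\subset U(F)$. If $F\succeq Q$, then $U(F)\subset U(Q)$ and $\G(Q)'\subset\G(F)'$. The union $C(Q)^{\ast}=\bigsqcup_{F\succeq Q}C(F)$ is a convex cone, and each $C(F)^{\ast}$ is a face of it.

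Choose a Levi $\Q$-subgroup of $N(F)$. We write it as an almost direct product $\bL_F\cdot\bH_F$ of connected $\Q$-groups, where $\bH_F$ is the identity component of the kernel of the action on $U(F)$. Then $\bL_F\to N(F)/N(F)'$ is an isogeny, and $L_F=\G\cap\bL_F$ maps onto a subgroup of finite index in $\GF$.

The \emph{building} of a connected linear algebraic $\Q$-group is the simplicial complex of its parabolic $\Q$-subgroups. Its \emph{rank} is its dimension plus one. The building of $\mathbb{G}$ is the complex of chains of cusps $\neq\D$ (\cite[\S 3]{BB}, \cite[Chapter III]{AMRT}).

\begin{lemma}\label{lem: roots}
Let $F$ be a cusp of corank $j$.

(1) The chains of cusps $\prec F$ form the building of $\bH_F$, which has rank $r-j$. In particular, they fall into finitely many $\G(F)'$-orbits.

(2) Let $Q\prec F$ have corank $k$. The chains of cusps strictly between $F$ and $Q$ form the building $T(F,Q)$ of the identity component of $(N(Q)\cap N(F)')/N(Q)'$. It has rank $k-j-1$.

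(3) For each $Q\prec F$, the group $\bL_F$ stabilizes $Q$ and fixes a nonzero vector of $C(Q)^{\ast}$.
\end{lemma}

\begin{proof}
Take a minimal parabolic $\Q$-subgroup which stabilizes $F$ (and $Q$), and a maximal split torus of it inside $\bL_F\bH_F$. By the references above, the root system is of type $C_r$ or $BC_r$. Let $e_1,\dots,e_r$ be the standard coordinates and $\check e_a$ the coroot of $2e_a$. Then $N(F)$ is the parabolic subgroup defined by $\check e_1+\dots+\check e_j$, and $U(F)$ is the sum of the root spaces for $e_a+e_b$ with $a,b\leq j$. The same holds for $Q$ with $k$ in place of $j$.

The root group of $e_a-e_b$ acts nontrivially on $U(F)$ if $a,b\leq j$. The root groups of roots in the span of $e_{j+1},\dots,e_r$ act trivially. So these two sets of roots belong to $\bL_F$ and $\bH_F$ respectively. The link of $F$ is the join of the buildings of $\bL_F$ and $\bH_F$, whose vertices have corank $<j$ and $>j$ respectively. This gives (1).

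The stabilizer of $F$ in $N(Q)/N(Q)'$ has a Levi subgroup of type $A_{j-1}\times A_{k-j-1}$. Its normal subgroup fixing $U(F)$ pointwise contains the root groups of the second factor and none of the first. This gives (2).

The group $\bL_F$ centralizes $\check e_1+\dots+\check e_j$. It also centralizes $\check e_a$ for $a>j$, since these cocharacters lie in $\bH_F$. Hence $\bL_F\subset N(Q)$. It fixes pointwise the root space of $2e_k$, which lies in the Lie algebra of $\bH_F$. Interchanging $e_1$ and $e_k$, we see that this root space is $U(F_1)$ for a cusp $F_1\succeq Q$ of corank $1$. Any vector of $C(F_1)$ satisfies (3).
\end{proof}

\subsection{Invariant cochains}

Let $\Lambda$ be an arithmetic subgroup of a connected linear algebraic $\Q$-group $\bK$.

\begin{definition}
A finite-dimensional complex $\Lambda$-module $M$ is \emph{virtually algebraic} if there are a $\Q$-isogeny $\tilde{\bK}\to\bK$ and an arithmetic subgroup $\tilde\Lambda$ of $\tilde{\bK}$ mapping into $\Lambda$ such that $M$, as a $\tilde\Lambda$-module, is a direct summand of an algebraic representation of $\tilde{\bK}_{\C}$.
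\end{definition}

This property is preserved by finite direct sums, by direct summands, and by pullback along $\Q$-homomorphisms. When $\bK$ is reductive, it implies that $M$ is semisimple. Indeed, $\tilde{\bK}(\Q)$ commensurates $\tilde\Lambda$, so the identity component of the Zariski closure of $\tilde\Lambda$ is normal in $\tilde{\bK}$ and hence reductive.

Let $T$ be the building of $\bK$ and $s$ its rank. We write $C^{\bullet}(T,M)$ for the augmented simplicial cochain complex, which starts in degree $-1$. By the Solomon--Tits theorem, it has cohomology only in degree $s-1$. In that degree a cochain is a coboundary if and only if it vanishes on the fundamental class of every apartment.

\begin{proposition}\label{prop: building}
If $M$ is virtually algebraic, the inclusion $C^{\bullet}(T,M)^{\Lambda}\subset C^{\bullet}(T,M)$ is injective on cohomology. In particular, $C^{\bullet}(T,M)^{\Lambda}$ has cohomology only in degree $s-1$.
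\end{proposition}

The proof is postponed to Appendix \ref{sec: appendix}.

\section{Coefficient systems}\label{sec: systems}

\subsection{The cochain complex}

\begin{definition}
A \emph{coefficient system} $A$ consists of a finite-dimensional $\C$-linear space $A_F$ for each cusp $F$, functorial maps $\Phi\colon A_F\to A_Q$ for $F\succeq Q$, and a compatible action of $\G$. We require that $\G(F)'$ acts trivially on $A_F$ and that the $\GF$-module $A_F$ is virtually algebraic.
\end{definition}

An \emph{$a$-cell} $x$ consists of a cusp $F(x)$ and an $a$-tuple of nonzero vectors of $C(F(x))^{\ast}$ whose sum lies in $C(F(x))$. The only $0$-cell is the empty tuple, with cusp $\D$. The cells with $F(x)\succeq F$ are identified with the elements of
\begin{equation*}
Z_a(F)=(C(F)^{\ast}-\{0\})^a.
\end{equation*}
In particular, omitting a vector from a cell gives a cell. We put
\begin{equation*}
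C^a(A)=\Big(\prod_{a\text{-cells }x}A_{F(x)}\Big)^{\G}.
\end{equation*}
The differential is the alternating sum over omissions, each term composed with $\Phi$. Let $A^{\geq i}\subset A$ be obtained by replacing $A_F$ with $0$ in corank $<i$. The subcomplexes $C^{\bullet}(A^{\geq i})$ form the \emph{corank filtration} of $C^{\bullet}(A)$.

Let $X^{\Sigma}$ be a smooth projective toroidal compactification with simple normal crossing boundary $D$. A numbering of the components of $D$ orders the rays of each cone of $\Sigma=(\Sigma_F)$, invariantly under $\G$. Taking primitive generators, we view the cones as cells. Those with cusp $F$ are called $F$-cones. Let $C^{\bullet}_{\Sigma}(A)$ be defined like $C^{\bullet}(A)$, but with these cells only.

\begin{lemma}\label{lem: cells}
The restriction $C^{\bullet}(A)\to C^{\bullet}_{\Sigma}(A)$ is a filtered quasi-isomorphism.
\end{lemma}

\begin{proof}
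Let $F\neq\D$. The chain complex on $Z_{\bullet}(F)$ is acyclic, by coning with any vector. So is the subcomplex spanned by the cones of $\Sigma_F$. Indeed, by reduction theory \cite[Chapter II]{AMRT}, a rational polyhedral cone in $C(F)^{\ast}$ is covered by finitely many cones of $\Sigma_F$. Hence every finite subcomplex of the projectivization of $\Sigma_F$ contracts linearly inside a larger finite subcomplex.

Now divide both chain complexes by the span of the cells with $F(x)\neq F$. By induction on the corank, the inclusion of the quotients is a quasi-isomorphism. The quotients are complexes of free $\C[\GF]$-modules in degrees $\geq 0$, so it is an equivariant homotopy equivalence. Applying $\Hom_{\GF}(-,A_F)$ and summing over $F\in\cC(i)$ gives the map on the $i$-th graded quotients.
\end{proof}

The calculation in \cite[\S 4.2]{Ma1}, which applies to any finite-dimensional modules, now identifies the first page for $C^{\bullet}(A)$ as
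\begin{equation}\label{eqn: E1}
E_1^{i,m-i}=\bigoplus_{F\in\cC(i)}H^{n(i)-m}(\GF,A_F^{\vee})^{\vee}.
\end{equation}

\subsection{Holomorphic forms}

We regard $A_F^p=H^0(\Omega^p_{\YF})$ as a space of holomorphic forms on $\D$, by pullback along the submersion $\D\to Y_F$. These forms are invariant under $U(F)$ and $\G(F)'$. For $F\succeq Q$, define the Siegel operator (cf.~\cite{Ma2}) as the average
\begin{equation*}
\Phi\omega=\int_{U(Q)/(U(Q)\cap\G)}u^{\ast}\omega\,du,\qquad\omega\in A^p_F.
\end{equation*}
Let $D(m)$ be the disjoint union of the $m$-fold intersections of components of $D$, with $D(0)=X^{\Sigma}$.

\begin{proposition}\label{prop: forms}
The spaces $A^p_F$ and the Siegel operators form a coefficient system $A^p$. The complex $C^{\bullet}_{\Sigma}(A^p)$ is $H^0(\Omega^p_{D(\bullet)})$ with the signed restriction maps.
\end{proposition}

\begin{proof}
The components of $D(m)$ are the closures $\overline{D}_{\sigma}$ of the strata attached to the $m$-dimensional cones $\sigma$ modulo $\G$. If $\sigma$ is an $F$-cone, its stratum is a torus bundle over $Y_F$, so $H^0(\Omega^p_{\overline{D}_{\sigma}})\simeq A^p_F$ \cite[\S 3.5, \S 4.2]{Ma1}. This isomorphism is the pullback by
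\begin{equation*}
\pi_{\sigma}\colon\D\to\overline{D}_{\sigma},\qquad
z\mapsto\lim_{t\to\infty}[\exp(\sqrt{-1}\,tv)z],
\end{equation*}
where $v$ is in the interior of $\sigma$.

Suppose that an $F$-cone $\tau$ is a face of a $Q$-cone $\sigma$. Such a pair exists whenever $F\succeq Q$, by the finiteness used in Lemma \ref{lem: cells}. Write $g_t=\exp(\sqrt{-1}\,tv)$ with $v$ in the interior of $\sigma$. In the toric coordinates at $Q$, we see that $\pi_{\tau}\circ g_t$ tends to $\pi_{\sigma}$ locally uniformly. Thus $\pi_{\sigma}^{\ast}\omega=\lim_t g_t^{\ast}\pi_{\tau}^{\ast}\omega$ for a form $\omega$ on $\overline{D}_{\tau}$. We average both sides over $U(Q)/(U(Q)\cap\G)$. The left side does not change. Averaging commutes with $g_t^{\ast}$, and a $U(Q)$-invariant holomorphic form is $g_t$-invariant. So $\pi_{\sigma}^{\ast}\omega=\Phi\pi_{\tau}^{\ast}\omega$. Therefore $\Phi$ maps $A^p_F$ to $A^p_Q$ and agrees with restriction. It is clearly functorial and equivariant.

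It remains to show that $A^p_F$ is virtually algebraic. By \cite{De}, it embeds in $H^p(Y_F,\C)$. The variety $Y_F$ is aspherical, and its fundamental group contains $\Pi=V(F)_{\Z}\rtimes(\G\cap\bH_F)$ with finite index, where $V(F)_{\Z}$ is the image of $\G\cap W(F)$. Hence $A^p_F$ is an $L_F$-submodule of $H^p(\Pi,\C)$. The endomorphism $(v,h)\mapsto(2v,h)$ of $\Pi$ commutes with $L_F$ and acts by $2^b$ on the $b$-th row of the Hochschild--Serre spectral sequence. This gives an isomorphism of $L_F$-modules
\begin{equation*}
H^p(\Pi,\C)\simeq\bigoplus_bH^{p-b}(\G\cap\bH_F,\wedge^bV(F)_{\C}^{\vee}).
\end{equation*}
The reductive group $\bL_F$ acts algebraically on the right side through the coefficients. By semisimplicity, $A^p_F$ is a direct summand of it as an $L_F$-module.
\end{proof}

By its construction in \cite[\S 4.1]{Ma1}, the spectral sequence \eqref{eqn: Ma} is thus conjugate dual to that of $C^{\bullet}((A^p)^{\geq1})$. We define the augmented version as the conjugate dual of the spectral sequence of $C^{\bullet}(A^p)$. By the weight spectral sequence \cite[Lemma 2.1]{Ma1}, its limit is
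\begin{equation}\label{eqn: limit}
H^m(C^{\bullet}(A^p))^{\ast}\simeq\Gr^W_{2n-p}F^nH^{2n-p-m}(X),\qquad m\geq0.
\end{equation}

\section{Degeneration}\label{sec: main}

Let $A$ be any coefficient system. As in \eqref{eqn: Siegel intro}, we put
\begin{equation*}
\cS_F^b(A)=\Big(\prod_{F=F_0\succ F_1\succ\dots\succ F_b}A_{F_b}\Big)^{\G(F)'},\qquad
K_F^b=H^b(\cS_F^{\bullet}(A)).
\end{equation*}
The differential is the alternating sum over omissions of a cusp other than $F_0$, with $\Phi$ applied to the last term. For a $\GF$-module $M$ we put
\begin{equation*}
B^a(F,M)=\Map(Z_a(F),M)^{\GF},\qquad\Hb^a(F,M)=H^a(B^{\bullet}(F,M)).
\end{equation*}
Theorem \ref{thm: main intro} follows from \eqref{eqn: limit} and the next result, applied to $(A^p)^{\geq1}$ and $A^p$.

\begin{theorem}\label{thm: main}
For every coefficient system $A$, the spectral sequence of the corank filtration on $C^{\bullet}(A)$ degenerates at $E_2$, and
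\begin{equation*}
E_2^{i,m-i}\simeq\bigoplus_{j=0}^{i}\bigoplus_{F\in\cC(j)}\Hb^{m-i+j}(F,K_F^{i-j}).
\end{equation*}
\end{theorem}

We introduce the double complex in \S\ref{ssec: double}, prove the vanishing of the boundary restriction in \S\ref{ssec: inflation}, and deduce the theorem in \S\ref{ssec: split}.

\subsection{A double complex}\label{ssec: double}

Let $\Lambda$ be a subgroup of $\G$, let $\cP$ be a $\Lambda$-stable set of cusps, and let $F\mapsto A_F$ be any $\Lambda$-equivariant functor on $\cP$. We set
\begin{equation*}
\cR^{a,b}(\cP,A)=\prod_{\substack{F_0\succ\dots\succ F_b\\ \text{in }\cP}}\Map(Z_a(F_0),A_{F_b}).
\end{equation*}
The two differentials are the alternating sums over omissions of a vector and of a cusp. Omission of the last cusp uses $\Phi$, and omission of $F_0$ uses the inclusion $Z_a(F_0)\subset Z_a(F_1)$. We write $\cR(\cP,A)$ for the total complex. The restriction of a cochain to the chains with $F_0=F$ is called its \emph{$F$-component}. The cochains whose components vanish in corank $>j$ form a subcomplex $\cR_{\leq j}$. Note that this increasing filtration is not the corank filtration, which refers to the last cusp $F_b$.

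\begin{lemma}\label{lem: double}
Suppose that $F\succeq Q\in\cP$ implies $F\in\cP$. Then the map
\begin{equation*}
\Big(\prod_{F(x)\in\cP}A_{F(x)}\Big)^{\Lambda}\to\cR(\cP,A)^{\Lambda},\qquad
c\mapsto\big((F_0;x)\mapsto\Phi c(x)\big)\in\cR^{\bullet,0},
\end{equation*}
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For a fixed cell $x$, the chains with $x\in Z_a(F_0)$ are the chains of the poset $\{F\in\cP:F\preceq F(x)\}$. Prefixing the largest element $F(x)$ contracts the cochain complex of this poset onto $A_{F(x)}$. These contractions are compatible with $\Lambda$. So for each $a$, the complex $\cR^{a,\bullet}(\cP,A)^{\Lambda}$ is a finite resolution of the degree $a$ part of the source.
\end{proof}

\subsection{Vanishing on the boundary}\label{ssec: inflation}

We call a cochain in $B^{\bullet}(Q,M)$ \emph{interior} if it vanishes on all cells with $F(x)\neq Q$.

\begin{proposition}\label{prop: inflation}
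Let $Q$ be a cusp and $M$ a virtually algebraic $\G_{Q,\ell}$-module. Then every class in $\Hb^{\ast}(Q,M)$ is represented by an interior cocycle.
\end{proposition}

\begin{proof}
We may assume $Q\neq\D$. Put $\Lambda=\G(Q)$ and $\cP=\{F:F\succ Q\}$, and view $M$ as a constant functor on $\cP$. The quotient of $B^{\bullet}(Q,M)$ by the interior cochains is the source of the map in Lemma \ref{lem: double}. So, given a cocycle $c\in B^{\bullet}(Q,M)$, we have to show that its image in $\cR(\cP,M)^{\Lambda}$ is a coboundary.

Suppose that this image is cohomologous to a cocycle $\xi\in\cR_{\leq j}^{\Lambda}$. We show that $j$ can be lowered by one, which suffices because $\cR_{\leq-1}=0$. Let $F\in\cP$ have corank $j$, and write
\begin{equation*}
S^{\bullet}=C^{\bullet-1}(T(F,Q),M).
\end{equation*}
The graded quotient $\cR_{\leq j}^{\Lambda}/\cR_{\leq j-1}^{\Lambda}$ is the product, over such $F$ modulo $\Lambda$, of the complexes
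\begin{equation}\label{eqn: graded}
\Map(Z_{\bullet}(F),S^{\bullet})^{\Lambda\cap\G(F)}.
\end{equation}
It is enough to prove that the $F$-component $\xi_F$ is a coboundary in \eqref{eqn: graded}. By Lemma \ref{lem: roots} (3), we have $L_F\subset\Lambda\cap\G(F)$.

\begin{step}
$\xi_F$ is a coboundary in $\Map(Z_{\bullet}(F),S^{\bullet})^{L_F}$.
\end{step}

For each cusp $F_0\prec F$, the group $L_F$ stabilizes $F_0$ and fixes a nonzero vector of $C(F_0)^{\ast}$. Coning with this vector shows that
\begin{equation}\label{eqn: cone}
\Map(Z_{\bullet}(F_0),M)^{L_F}\ \text{is acyclic for }F\succ F_0\succeq Q.
\end{equation}
Let $\cP'=\{F_0:F\succeq F_0\succ Q\}$, and restrict $\xi$ to a cocycle $\xi'$ of $\cR(\cP',M)^{L_F}$. It is cohomologous to the image of $c$ under
\begin{equation*}
\Map(Z_{\bullet}(Q),M)^{L_F}\to\cR(\cP',M)^{L_F}.
\end{equation*}
So $\xi'$ is a coboundary, by \eqref{eqn: cone} for $F_0=Q$.

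The other cusps of $\cP'$ have corank $>j$. Hence $\xi'=\xi_F$ lies in the subcomplex $\Map(Z_{\bullet}(F),S^{\bullet})^{L_F}$ of cochains having only an $F$-component. The group $L_F$ fixes every chain in $\cP'$, so the quotient by this subcomplex is acyclic by \eqref{eqn: cone}. Therefore $\xi_F$ is a coboundary already in the subcomplex.

\begin{step}
$\xi_F$ is a coboundary in \eqref{eqn: graded}.
\end{step}

The normal subgroup $\Lambda'=\Lambda\cap\G(F)'$ of $\Lambda\cap\G(F)$ acts trivially on $Z_{\bullet}(F)$. So $\xi_F$ takes values in $(S^{\bullet})^{\Lambda'}$. By Lemma \ref{lem: roots} (2) and Proposition \ref{prop: building}, the inclusion $(S^{\bullet})^{\Lambda'}\subset S^{\bullet}$ is injective on cohomology.

Since $L_F$ acts trivially on $T(F,Q)$, both complexes consist of modules over the image of $\C[L_F]$ in $\operatorname{End}(M)$. This algebra is semisimple, because $M$ is virtually algebraic for the reductive group $\bL_F$. Over a semisimple algebra, a short exact sequence of complexes with zero connecting maps splits. Hence there is an $L_F$-equivariant retraction of complexes $S^{\bullet}\to(S^{\bullet})^{\Lambda'}$.

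Applying it to the primitive found in Step 1, we obtain a primitive of $\xi_F$ invariant under $L_F\Lambda'$. This group has finite index in $\Lambda\cap\G(F)$, since the image of $L_F$ has finite index in $\GF$. Averaging over the cosets gives a primitive in \eqref{eqn: graded}.
\end{proof}

\subsection{Splitting}\label{ssec: split}

\begin{lemma}\label{lem: Siegel alg}
The $\GF$-module $\cS_F^b(A)$ is virtually algebraic.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: roots}, there are finitely many $\G(F)'$-orbits of chains starting at $F$, and $L_F$ fixes each such chain. Evaluation at representatives embeds $\cS_F^b(A)$, as an $L_F$-module, in a finite sum of spaces $A_Q$ with $Q\preceq F$. This sum is virtually algebraic by pullback along the maps $\bL_F\to N(Q)/N(Q)'$. In particular it is semisimple, so $\cS_F^b(A)$ is a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
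Let $\cR(A)=\cR(\cP,A)^{\G}$, where $\cP$ is the set of all cusps. Below, $F$ runs over representatives of $\cP/\G$, and $\rho$ runs over the irreducible virtually algebraic $\GF$-modules. Put $\cS_{F,\rho}^{\bullet}(A)=\Hom_{\GF}(\rho,\cS_F^{\bullet}(A))$. By Lemma \ref{lem: Siegel alg}, we have decompositions of graded linear spaces
\begin{equation}\label{eqn: decomposition}
\cR(A)=\bigoplus_FB^{\bullet}(F,\cS_F^{\bullet}(A))
=\bigoplus_{F,\rho}B^{\bullet}(F,\rho)\otimes\cS^{\bullet}_{F,\rho}(A).
\end{equation}
The differential of $\cR(A)$ is the sum of the differentials of these summands and of one more term, the omission of $F_0$. That term evaluates an $F$-component only on cells with $F(x)\neq F$. Hence it kills interior cochains.

By Proposition \ref{prop: inflation}, we can choose a graded space $J_{F,\rho}\subset B^{\bullet}(F,\rho)$ of interior cocycles which maps isomorphically to $\Hb^{\ast}(F,\rho)$. We give it the zero differential. Then the inclusion
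\begin{equation}\label{eqn: splitting}
\bigoplus_{F,\rho}J_{F,\rho}\otimes\cS^{\bullet}_{F,\rho}(A)\hookrightarrow\cR(A)
\end{equation}
is a cochain map. By \eqref{eqn: decomposition}, it is a quasi-isomorphism on the graded quotients of the filtration $\cR_{\leq j}$, and hence is a quasi-isomorphism.

The spaces $J_{F,\rho}$ do not depend on $A$. So \eqref{eqn: splitting} and the quasi-isomorphism $C^{\bullet}(A)\to\cR(A)$ of Lemma \ref{lem: double} are natural in $A$. Applying them to all $A^{\geq i}$, we find that they are filtered quasi-isomorphisms for the corank filtration. Thus our spectral sequence is the direct sum of the spectral sequences of the complexes $\cS^{\bullet}_{F,\rho}(A)$, tensored with $J_{F,\rho}$.

It remains to study the filtration $\cS_F^{\bullet}(A^{\geq i})$ for a cusp $F$ of corank $j$. Its $i$-th graded quotient is zero for $i<j$, and is $A_F$ in degree $0$ for $i=j$. For $i>j$ it is
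\begin{equation*}
\bigoplus_QC^{\bullet-2}(T(F,Q),A_Q)^{\G(Q)\cap\G(F)'},
\end{equation*}
where $Q\prec F$ runs over the cusps of corank $i$ modulo $\G(F)'$. The building $T(F,Q)$ has rank $i-j-1$. By Proposition \ref{prop: building}, the $i$-th graded quotient therefore has cohomology only in degree $i-j$. So the $E_1$ page for $\cS_F^{\bullet}(A)$ consists of a single row. It follows that $d_s=0$ for $s\geq2$, and that the $i$-th column of $E_2$ is $K_F^{i-j}$, in total degree $i-j$. The same holds for each isotypic part. Finally,
\begin{equation*}
\bigoplus_{\rho}J^a_{F,\rho}\otimes\Hom_{\GF}(\rho,K_F^{i-j})\simeq\Hb^a(F,K_F^{i-j}),
\end{equation*}
and this space lies in total degree $m=a+i-j$.
\end{proof}

\section{Complements}\label{sec: complement}

\subsection{Top weight}\label{ssec: top}

\begin{proof}[Proof of Corollary \ref{cor: top}]
The system $A^0$ is constant with value $\C$. Let $F$ have corank $j$, and let $T$ be the building of $\bH_F$. Then $\cS^{\bullet}_F(A^0)=C^{\bullet-1}(T,\C)^{\G(F)'}$ by Lemma \ref{lem: roots} (1). Proposition \ref{prop: building} gives $K_F^b=0$ for $b\neq r-j$. By Theorem \ref{thm: main intro}, the augmented $E^2$ page vanishes outside the column $i=r$. So each row of $E^1$ is a resolution of one term of the limit. The spectral sequence for $p=0$ is defined over $\Q$ \cite[\S 5.2]{Ma1}, and exactness descends from $\C$ to $\Q$.
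\end{proof}

\subsection{The groups $\Hb^a$}

The same method expresses $\Hb^a$ by group cohomology. Let $Q$ have corank $k$, and let $M$ be a virtually algebraic $\G_{Q,\ell}$-module. Extend $M$ to a $\G$-equivariant family $(M_{Q'})$ on the orbit $\G Q$, and put
\begin{equation*}
I_F=\Big(\prod_{Q'\in\G Q,\ Q'\preceq F}M_{Q'}\Big)^{\G(F)'}.
\end{equation*}

\begin{proposition}\label{prop: Hbar}
For each $a$ there is an exact sequence
\begin{equation*}
0\to\Hb^a(Q,M)^{\vee}\to H^{n(k)-a}(\G_{Q,\ell},M^{\vee})\to P_{k-1}\to\dots\to P_0\to0,
\end{equation*}
where $P_i=\bigoplus_{F\in\cC(i)}H^{n(i)-a+k-i}(\GF,I_F^{\vee})$.
\end{proposition}

\begin{proof}
With the projections as $\Phi$, the spaces $I_F$ form a coefficient system, by the argument of Lemma \ref{lem: Siegel alg}. Its Siegel complex at $Q$ is $M$ in degree $0$. For $F\notin\G Q$, the Siegel complex is the $\G(F)'$-invariant part of the product, over $Q'\prec F$, of the augmented $M_{Q'}$-valued cochain complexes of the posets $\{F_1:F\succ F_1\succeq Q'\}$. Coning with $Q'$ contracts it. By Theorem \ref{thm: main}, the $E_2$ page is $\Hb^{\ast}(Q,M)$ in column $k$ and zero elsewhere. Now dualize and use \eqref{eqn: E1}.
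\end{proof}

\subsection{Sharpness}\label{ssec: sharp}

Let $r\geq2$. For $F\in\cC(1)$, the quotient of $C(F)/\R_{>0}$ by $\GF$ is a closed orientable manifold of dimension $n(1)-1$. Hence Corollary \ref{cor: top} with $k=r$ shows that, for $p=0$, the differential $d^1\colon E^1_{2,0}\to E^1_{1,0}$ has rank $\#\cC(1)-1$. So $E^2$ cannot be replaced by $E^1$ in Theorem \ref{thm: main intro}.

The corank filtration also makes sense on the complex $H^p(D(\bullet))$, which sees all Hodge components (cf.~\cite[Remark 2.3]{Ma1}). There, degeneration at $E_2$ can fail already for $p=2$. Blow up $X^{\Sigma}$ successively $n(r)+1$ times along minimal strata, each contained in the strict transforms of all earlier exceptional divisors. This yields another toroidal compactification, whose last exceptional divisor $D_0$ meets only boundary components of corank $r$. The class $[D_0]\in H^2(D(0))$ restricts to zero on the components of smaller corank, so it survives to $E_r^{0,0}$. Its restriction to $D_0$ is nonzero, so it does not survive to $E_{r+1}^{0,0}=E_{\infty}^{0,0}$. Thus $d_r\neq0$.

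\subsection{Non-neat case}

For an arbitrary arithmetic group $\G$, the corank spectral sequence is the $\G/\G_0$-invariant part of the one for a neat normal subgroup $\G_0$ of finite index \cite[\S 5.4]{Ma1}. Hence it also degenerates at $E^2$. Corollary \ref{cor: top} remains valid once the coefficients are twisted by the orientation character of $U(F)$.

\section{Example}\label{sec: example}

Let $X$ be the Siegel modular variety of degree $g\geq 2$ and principal level $N\geq3$. Then $r=g$ and $n(i)=i(i+1)/2$. For $F\in\cC(i)$, the group $\GF$ is the principal congruence subgroup $\G_i(N)$ of $\mathrm{SL}(i,\Z)$. So \eqref{eqn: Betti} reads
\begin{equation*}
\dim\Gr^W_{2n}H^{2n-k}(X)=\sum_{i=0}^g(-1)^{g-i}\,\#\cC(i)\cdot\dim H^{\binom{i}{2}+g-k}(\G_i(N)).
\end{equation*}
For $g=2$ this agrees with \cite{ABBCV2}.

Take $g=N=3$. The cusps correspond to the isotropic subspaces of $\mathbb{F}_3^6$, so $\#\cC(i)=1,364,3640,1120$ for $i=0,1,2,3$. The group $\G_2(3)$ is free of rank $3$. The Betti numbers of $\G_3(3)$ are $1,0,26,27$. Indeed, the last one is computed in \cite{LS}, while the first Betti number and the Euler number vanish. Hence $\Gr^W_{12}H^l(X)$ has dimension
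\begin{equation*}
1120,\qquad0,\qquad25480,\qquad19683=3^9
\end{equation*}
for $l=6,7,8,9$, and vanishes in all other degrees.

\appendix

\section{Averaging on Tits buildings}\label{sec: appendix}
\setcounter{step}{0}

We prove Proposition \ref{prop: building}. For $M=\C$ it says that the reduced homology of $T$ surjects onto that of $T/\Lambda$. Statements of this kind are known for various subgroups of special linear and symplectic groups; see \cite{LS}, \cite{CFP}, \cite{MPP}, \cite{Pal}, \cite{CS}. We need arbitrary arithmetic groups and nontrivial coefficients. The tools come from bounded cohomology, where Monod \cite{Mo} combined buildings with amenability and the Mautner phenomenon. Step 1 is a bounded Solomon--Tits theorem, as in \cite{Mo} and \cite{KS}.

We orient simplices by the types of their vertices. For a simplex $\sigma$, possibly empty, let $P_{\sigma}$ be the corresponding parabolic subgroup and $N_{\sigma}$ its unipotent radical, and put $\Lambda_{\sigma}=\Lambda\cap P_{\sigma}$. The assertion is trivial in rank $0$, so we assume $s\geq1$.

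\subsection{Trivial coefficients}

Dividing by the radical, we may assume that $\bK$ is semisimple. Let $c\in C^q(T,\C)^{\Lambda}$ be a coboundary in $C^{\bullet}(T,\C)$. It is bounded, since $T/\Lambda$ is finite.

\begin{step}
We have $c=\delta b$ for a bounded cochain $b$.
\end{step}

\begin{proof}
Fix a chamber $C_0$. We use the standard shelling of $T$ (see \cite[\S 4.12]{AB}). Among the chambers containing a given simplex, a unique one is nearest to $C_0$. The simplices whose nearest chamber is $C$ form an interval $[R(C),C]$ of faces of $C$. We have $R(C)=C$ exactly when $C$ is opposite to $C_0$. For all other $C$, the cochain complex of this interval is acyclic, and only finitely many such complexes occur up to isomorphism.

Suppose that $b$ is bounded and $c-\delta b$ vanishes on all faces of chambers at distance $<d$ from $C_0$, where $d$ is less than the diameter of $T$. Then $c-\delta b$ is a cocycle on the interval of each chamber at distance $d$. We can kill it there by a uniformly bounded change of $b$ on these intervals. After finitely many stages, $c-\delta b$ is supported on the chambers opposite to $C_0$. Each of them is the only such chamber in some apartment containing $C_0$. A coboundary vanishes on apartment classes, so $c=\delta b$.
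\end{proof}

Let $K=\bK(\R)$, and let $B$ be the group of real points of a minimal parabolic $\R$-subgroup. For $f\in L^{\infty}(K/B)^{\Lambda_{\sigma}}$, put
\begin{equation*}
m_{\sigma}f(y)=\int_{(\Lambda\cap N_{\sigma})\backslash N_{\sigma}(\R)}f(uy)\,du,
\end{equation*}
where $du$ is the invariant probability measure.

\begin{step}
The function $m_{\sigma}f$ is constant almost everywhere. If $\tau$ is a face of $\sigma$ and $f$ is $\Lambda_{\tau}$-invariant, then $m_{\sigma}f=m_{\tau}f$.
\end{step}

\begin{proof}
The function $m_{\sigma}f$ is invariant under $N_{\sigma}(\R)$ and $\Lambda_{\sigma}$. The open $P_{\sigma}(\R)$-orbit in $K/B$ has full measure. Its quotient by $N_{\sigma}(\R)$ is the flag manifold $K'/B'$, where $K'$ is the group of real points of the adjoint group of $P_{\sigma}/N_{\sigma}$ and $B'$ is minimal parabolic. The image $\Lambda'$ of $\Lambda_{\sigma}$ in $K'$ is arithmetic, hence a lattice. So $m_{\sigma}f$ defines a $B'$-invariant vector in $L^2(\Lambda'\backslash K')$. By Mautner's lemma, this vector is also invariant under the unipotent radical opposite to $B'$, and hence under $K'$ (cf.~\cite[Chapter 2]{Zi}). This proves the first assertion.

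For the second, $N_{\tau}$ is a normal $\Q$-subgroup of $N_{\sigma}$. Integration in stages gives $m_{\sigma}f=m_{\sigma}(m_{\tau}f)=m_{\tau}f$.
\end{proof}

\begin{step}
We have $c=\delta b'$ for a $\Lambda$-invariant cochain $b'$.
\end{step}

\begin{proof}
Let $\mathcal{K}$ be the set of cochains $\beta\in C^{q-1}(T,L^{\infty}(K))$ such that
\begin{equation*}
\|\beta(\tau)\|_{\infty}\leq\|b\|_{\infty},\qquad
\beta(\gamma\tau)(\gamma g)=\beta(\tau)(g)\ \ (\gamma\in\Lambda),\qquad
\delta\beta=c,
\end{equation*}
where the values of $c$ are viewed as constant functions. This set is nonempty: take a Borel fundamental domain $\Omega$ for $\Lambda\backslash K$, and put $\beta(\tau)(g)=b(\gamma^{-1}\tau)$ for $g\in\gamma\Omega$. It is convex, and compact in the product of the weak-$\ast$ topologies. The group $K$ acts on it continuously and affinely by right translation.

Since $B$ is amenable, it has a fixed point $\beta\in\mathcal{K}$ \cite[Chapter 4]{Zi}. Then $\beta(\tau)\in L^{\infty}(K/B)^{\Lambda_{\tau}}$. By Step 2, the constants $b'(\tau)=m_{\tau}\beta(\tau)$ form a $\Lambda$-invariant cochain, and $\delta b'(\sigma)=m_{\sigma}(\delta\beta(\sigma))=c(\sigma)$.
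\end{proof}

\subsection{General coefficients}

The assertion passes to direct summands of $M$. By averaging, it may be checked on a subgroup of finite index. So we may assume that $M$ is an algebraic representation of $\bK$. The group $\Lambda\cap N_{\sigma}$ fixes $\sigma$ and is Zariski dense in $N_{\sigma}$. In particular, invariant cochains take values in the invariants of the unipotent radical of $\bK$. Hence we may further assume that $\bK$ is reductive and $M$ is irreducible.

Take an apartment, with maximal split torus $\mathbb{S}$, and a chamber $C$ in it. Then $M^{N_C}$ is the $\mathbb{S}$-weight space for the highest weight $\lambda$. The stabilizer of $\lambda$ in the relative Weyl group is the stabilizer of a face $\tau$ of $C$, so $M^{N_C}$ is stable under $P_{\tau}$. We call the simplices of the same type as $\tau$ \emph{special}. For special $\tau$, the space $M_{\tau}=M^{N_C}$ does not depend on the chamber $C\supset\tau$. When $\tau$ runs over the special simplices of one apartment, the $M_{\tau}$ are distinct weight spaces, so they are linearly independent.

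Let $c$ be a $\Lambda$-invariant cochain. Then $c(\sigma)\in M^{N_C}$ for every chamber $C\supset\sigma$. If $\sigma$ has a special face $\tau$, this says $c(\sigma)\in M_{\tau}$. Otherwise, two chambers containing $\sigma$ have different special faces, and $c(\sigma)=0$. Up to a shift of degree, we thus have
\begin{equation}\label{eqn: links}
C^{\bullet}(T,M)^{\Lambda}\simeq\bigoplus_{\tau}C^{\bullet}(\operatorname{Lk}\tau,M_{\tau})^{\Lambda_{\tau}},
\end{equation}
where $\tau$ runs over the special simplices modulo $\Lambda$.

The link of $\tau$ is the building of $P_{\tau}/N_{\tau}$. Write this group as an almost direct product $\bK_1\bK_2$, where $\bK_1$ is generated by the images of the $N_C$ with $C\supset\tau$. Then $\bK_1$ acts trivially on $M_{\tau}$, and $\bK_2$ acts trivially on the link. The image of $\Lambda_{\tau}$ contains with finite index a product $\Lambda_1\Lambda_2$ of arithmetic subgroups of the two factors. The invariant cochains of this product are $C^{\bullet}(\operatorname{Lk}\tau,\C)^{\Lambda_1}\otimes M_{\tau}^{\Lambda_2}$. By the case of trivial coefficients, the proposition therefore holds for each summand in \eqref{eqn: links}. In particular, $C^{\bullet}(T,M)^{\Lambda}$ has cohomology only in the top degree.

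Finally, let $c$ be an invariant cochain of top degree which vanishes on all apartment classes. By the linear independence of the $M_{\tau}$, it vanishes on the link of each special $\tau$ in each apartment containing $\tau$. All apartments of $\operatorname{Lk}\tau$ arise in this way. Hence each component of $c$ in \eqref{eqn: links} is a coboundary, and so has an invariant primitive. This proves Proposition \ref{prop: building}. \qed

\end{document}
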